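\documentclass[1p]{elsarticle}

\journal{ }

\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\cO{\mathcal{O}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\sL{\mathsf{L}}
\def\sG{\mathsf{G}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\Supp{\mathrm{Supp}}
\def\End{\mathrm{End}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}

\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{A short proof of the classification of simple Harish-Chandra modules over the Neveu-Schwarz algebra and its contact subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

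\begin{abstract}
We give a short, self-contained proof of the classification of simple Harish-Chandra modules over the Neveu-Schwarz algebra $\widehat{\fk}$ and its contact subalgebra $\fk^+$. The Casimir operator of $\mathfrak{sl}_2$ and Nakayama's lemma take the place of jet modules, $A$-covers and Mathieu's theorem on the Virasoro algebra.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The symbols $\bZ,\bZ_+,\bN$ and $\bC$ stand for the integers, the non-negative integers, the positive integers and the complex numbers. The ground field is $\bC$. Modules and submodules over a Lie superalgebra are $\bZ_2$-graded, $\Pi$ is the change of parity, and $[\,,\,]$ is the supercommutator. A module is called trivial if the algebra acts on it by zero.

A simple Harish-Chandra module over the Virasoro algebra has a highest weight, has a lowest weight, or belongs to the intermediate series. Mathieu \cite{Ma} proved this conjecture of Kac by passing to positive characteristic, and he also treated the algebra $W^+$ of polynomial vector fields on the line. For approaches in characteristic zero, see Martin and Piard \cite{MP} and Su \cite{S1}.

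The analogous theorem for the Neveu-Schwarz algebra $\widehat{\fk}$ was obtained by Su \cite{S2} through long computations. Cai and L\"u \cite{CL} found a more conceptual proof, which also covers the contact subalgebra $\fk^+$. Their paper is the closest to the present one. They classify the simple jet modules by decomposing an extended enveloping algebra as a tensor product, and then pass to arbitrary cuspidal modules by the $A$-cover of Billig and Futorny \cite{BF}. To control the cover they need the fact that certain quadratic elements, the differentiators, annihilate cuspidal modules \cite{BF,XL}. This fact rests in turn on Mathieu's theorem and on an identity in the enveloping algebra. The later paper \cite{CL2} handles jet modules more uniformly but still uses differentiators and covers, and the classification in \cite{MMZ} concerns superconformal algebras of rank at least one.

Here we prove the theorem of Cai and L\"u, for both algebras at once, without any of these results. Let $M$ be a simple cuspidal module with no highest weight. We consider the series $\sum_nL_nv$ and $\sum_rG_rv$, for $v\in M$, up to finitely many terms. Rational functions of $L_0$ act on such series, and we take their span $\Lambda$ over the local ring of functions regular at infinity. A one-line computation with the Casimir operator leads to the finite generation of $\Lambda$. Reduction of $\Lambda$ modulo the maximal ideal then gives a nonzero finite dimensional quotient of $M$ over the isotropy subalgebra of the point $t=1$. An eigenfunctional on this quotient embeds $M$ in a module of tensor densities. Apart from linear algebra, we use only the PBW theorem and Nakayama's lemma. The vanishing of the central charge comes out of the proof, and so does Mathieu's theorem (Remark \ref{vir}).

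The new step is the construction and use of $\Lambda$ in Lemmas \ref{fg} and \ref{quotient}. Like the $A$-cover, it is built from the action map of the algebra on $M$. The remaining steps adapt known ideas, and we prove them in full. The lowering of degrees in Lemma \ref{smooth} is familiar from the theory of restricted modules \cite{MZ,LPX}. Restriction to $\mathfrak{sl}_2$ is used in \cite{MP,S1}. The polynomiality in Lemma \ref{eigen} is modelled on Billig's treatment of jet modules \cite{B}. The embedding in Theorem \ref{embed} is Frobenius reciprocity for a coinduced module (cf.\ \cite{Ma,MMZ}), and the dimension count in Lemma \ref{reduction} is the usual one (cf.\ \cite{Ma,CL}).

Section \ref{pre} contains the definitions and two elementary lemmas. In Section \ref{cusp} we embed cuspidal modules in modules of tensor densities. The classification is deduced in Section \ref{main}.

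\section{Preliminaries}
\label{pre}

We follow the conventions of \cite{CL}. The Lie superalgebra $\widehat{\fk}$ has even basis vectors $L_n$ $(n\in\bZ)$ and $C$, and odd basis vectors $G_r$ $(r\in\frac12+\bZ)$. The element $C$ is central, and
\begin{align*}
[L_m,L_n]&=(n-m)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}C,\\
[L_m,G_r]&=(r-\tfrac m2)G_{m+r},\\
[G_r,G_s]&=-2L_{r+s}+\tfrac13\delta_{r+s,0}(r^2-\tfrac14)C.
\end{align*}
The contact subalgebra $\fk^+$ is spanned by the $L_n$ with $n\geq-1$ and the $G_r$ with $r\geq-\frac12$. From now on $\fg$ is either $\widehat{\fk}$ or $\fk^+$, and indices run over the values allowed in $\fg$. We write $\fg_i$ for the $i$-eigenspace of $\mathrm{ad}\,L_0$. Note that the $G_r$ generate $\fg$, and that $G_r^2=-L_{2r}$ on every module.

A \emph{Harish-Chandra module} is a $\fg$ module $M=\bigoplus_{\mu\in\bC}M_\mu$ whose weight spaces $M_\mu=\{v\mid L_0v=\mu v\}$ are finite dimensional. It is \emph{cuspidal} if their dimensions are bounded. Its set of weights is denoted by $\Supp(M)$. If $M$ is simple, then it is generated by one homogeneous weight vector, so there is $a\in\bC$ with
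\begin{equation}\label{supp}
\Supp(M_{\bar0})\subseteq a+\bZ,\qquad \Supp(M_{\bar1})\subseteq a+\tfrac12+\bZ.
\end{equation}
A \emph{highest weight module} is one generated by a homogeneous eigenvector of $\fg_0$ that is killed by all $\fg_i$ with $i>0$. For a \emph{lowest weight module} one takes $i<0$. A simple Harish-Chandra module is a highest (lowest) weight module exactly when the real parts of its weights are bounded above (below).

For $\lambda,b\in\bC$, the module of tensor densities $\Gamma(\lambda,b)$ is the superspace $\bC[t^{\pm1}]\oplus\bC[t^{\pm1}]\xi$, with $t$ even and $\xi$ odd. We label its basis by weights, setting $\bx_{\lambda+b+k}=t^k$ and $\by_{\lambda+b+k+\frac12}=t^k\xi$. The element $C$ acts by zero, and
\begin{equation}\label{gamma}
\begin{aligned}
L_n\bx_\mu&=(\mu+bn)\bx_{\mu+n},&\qquad L_n\by_\mu&=(\mu+(b+\tfrac12)n)\by_{\mu+n},\\
G_r\bx_\mu&=(\mu+2br)\by_{\mu+r},& G_r\by_\mu&=-\bx_{\mu+r}.
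\end{aligned}
\end{equation}
These are the modules of \cite{CL}, with the sign of $G_r\bx_\mu$ chosen so that $G_r^2=-L_{2r}$. Up to isomorphism they depend on $\lambda$ only modulo $\bZ$.

For $\lambda\in\bZ$, let $\Gamma'(\lambda,0)=\Gamma(\lambda,0)/\bC\bx_0$, and let $\Gamma'(\lambda,\frac12)$ be the submodule of $\Gamma(\lambda,\frac12)$ spanned by all basis vectors except $\by_0$. In all other cases let $\Gamma'(\lambda,b)=\Gamma(\lambda,b)$. Over $\fk^+$, the module $\Gamma(0,b)$ has the submodule $\Gamma^+(0,b)=\bC[t]\oplus\bC[t]\xi$ and the quotient $\Gamma^-(0,b)=\Gamma(0,b)/\Gamma^+(0,b)$.

The first lemma recognizes highest weight modules.

\begin{lemm}\label{smooth}
Let $M$ be a simple Harish-Chandra $\fg$ module. If some nonzero vector is killed by $\fg_i$ for all large $i$, then $M$ is a highest weight module.
\end{lemm}
\begin{proof}
Take the least $k\in\frac12\bZ_+$ for which $V=\{v\in M\mid \fg_iv=0\text{ for all }i>k\}$ is nonzero. The space $V$ is stable under $\fg_i$ for $i\geq0$, so we are done if $k=0$. Suppose $k>0$. By minimality, the basis vector of $\fg_k$ acts injectively on $V$. If $k\notin\bZ$, this contradicts $G_k^2V=L_{2k}V=0$. So $k\in\bN$, and $L_k$ is injective on $V$.

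Put $V_j=\sum_{i=0}^jL_{-1}^iV$ and $V_{-1}=0$. For $v\in V$ and $j\geq1$,
\[
L_{k+1}L_{-1}^jv=\sum_{i=0}^j\binom ji L_{-1}^{j-i}\big((-\mathrm{ad}\,L_{-1})^iL_{k+1}\big)v\in-j(k+2)L_{-1}^{j-1}L_kv+V_{j-2}.
\]
Indeed, the $i$-th term vanishes for $i=0$ and for $i>k+2$, lies in $V_{j-i}$ for $2\leq i\leq k+1$, and lies in $V_{j-k-1}$ for $i=k+2$. In particular $L_{k+1}V_j\subseteq V_{j-1}$ for all $j\ge0$. Induction on $j$ now gives $L_{-1}^jv\notin V_{j-1}$ for all nonzero $v\in V$. So for a nonzero weight vector $v\in V$, the vectors $L_{-1}^{kj}L_k^jv$ $(j\in\bZ_+)$ are linearly independent. They all have the same weight, which is a contradiction.
\end{proof}

The second lemma involves only the subalgebra $\bC L_{-1}+\bC L_0+\bC L_1\cong\mathfrak{sl}_2$ and its Casimir operator
\[
\Omega=L_{-1}L_1-L_0(L_0+1)=L_1L_{-1}-L_0(L_0-1).
\]

\begin{lemm}\label{casimir}
Let $M$ be a simple cuspidal $\fg$ module. Then $P(\Omega)M=0$ for some monic polynomial $P$, and the maps $L_{\pm1}:M_\mu\to M_{\mu\pm1}$ are bijective when $|\re\mu|$ is large.
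\end{lemm}
\begin{proof}
Let $\dim M_\mu\leq d$ for all $\mu$. The maps $L_1:M_\mu\to M_{\mu+1}$ and $L_{-1}:M_{\mu+1}\to M_\mu$ commute with $\Omega$, and both of their composites equal $\Omega+\mu(\mu+1)$. So an eigenvalue $c$ of $\Omega$ has the same multiplicity on $M_\mu$ and on $M_{\mu+1}$, unless $c=-\mu(\mu+1)$.

Cover $a+\frac12\bZ$ by four rays of the form $\mu_0\pm\bZ_+$ with $\pm\re\mu_0\geq0$. Different steps $\{\mu,\mu+1\}$ of a ray give different values of $\mu(\mu+1)$, so the multiplicity of $c$ changes at most once along the ray. Hence an eigenvalue that occurs on the ray occurs either at $\mu_0$ or at all distant points, and there are at most $2d$ such eigenvalues. Thus $\Omega$ has finitely many eigenvalues $c$ on $M$, and we can take $P(T)=\prod_c(T-c)^d$. It also follows that $\Omega+\mu(\mu+1)$ is invertible for large $|\re\mu|$, which gives the second claim.
\end{proof}

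\section{Cuspidal modules}
\label{cusp}

Throughout this section, $M$ is a simple cuspidal $\fg$ module that is not a highest weight module. Let $\fb$ be the subalgebra of $\fg$ spanned by the elements
\[
\ell_m=L_m-L_0,\qquad g_r=G_r-G_{-\frac12},
\]
together with $C$ if $\fg=\widehat{\fk}$. In terms of vector fields, $\fb$ is the isotropy subalgebra of the point $t=1$, $\xi=0$. Our first aim is to find a nonzero finite dimensional quotient of the $\fb$ module $M$.

Consider the $\fg$ module of germs at $+\infty$,
\[
\widetilde M=\Big(\prod_\mu M_\mu\Big)\Big/\big\{(v_\mu)\mid v_\mu=0\text{ for }\re\mu\gg0\big\}.
\]
Every nonzero polynomial in $L_0$ is invertible on $\widetilde M$. So $\widetilde M$ is a vector space over the field $\bC(z)$, with $z$ acting as $L_0$, and
\begin{equation}\label{shift}
xf(z)=f(z-i)x\qquad(x\in\fg_i,\ f\in\bC(z)).
\end{equation}
Let $\cO\subset\bC(z)$ be the ring of rational functions with no pole at infinity. It is a local ring with maximal ideal $z^{-1}\cO$ and residue field $\bC$.

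Define an even map $\sL$ and an odd map $\sG$ from $M$ to $\widetilde M$ by
\[
\sL v=\sum_{n>0}L_nv,\qquad \sG v=\sum_{s>0}G_sv.
\]
A finite number of summands does not affect a germ. So in computing commutators we may shift the summation index and ignore central terms. For example, $[L_m,\sL]=\sum_n(n-m)L_{m+n}=\sum_n(n-2m)L_n$. In this way we obtain
\begin{equation}\label{fields}
\begin{aligned}
{}[L_m,\sL]&=[L_0,\sL]-2m\sL,&\qquad [G_r,\sL]&=\tfrac12[L_0,\sG]-\tfrac32r\sG,\\
[L_m,\sG]&=[L_0,\sG]-\tfrac32m\sG,& [G_r,\sG]&=-2\sL,
\end{aligned}
\end{equation}
where $[L_0,\Phi]=z\Phi-\Phi L_0$ for $\Phi=\sL,\sG$. Set
\[
X=\sL M+\sG M,\qquad \Lambda=\cO X,
\]
so that $\Lambda$ is the $\cO$ submodule of $\widetilde M$ generated by $X$. By Lemma \ref{smooth}, $\Lambda\neq0$.

\begin{lemm}\label{fg}
The $\cO$ module $\Lambda$ is finitely generated.
\end{lemm}
\begin{proof}
Let $(\Phi,h)$ be $(\sL,2)$ or $(\sG,\frac32)$. It is enough to show that $\cO\Phi M$ is finitely generated. By \eqref{fields}, $L_m\Phi=z\Phi+\Phi D_m$, where $D_m=L_m-L_0-hm$. Together with \eqref{shift}, this gives
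\[
\Omega\Phi=(z+1)(z\Phi+\Phi D_{-1})+(z\Phi+\Phi D_{-1})D_1-z(z+1)\Phi=z\Phi E+\Phi B,
\]
where $E=L_1-2L_0+L_{-1}$ and $B=D_{-1}(D_1+1)$. Both $E$ and $B$ map $M_\mu$ into $M_{\mu-1}+M_\mu+M_{\mu+1}$.

Let $P$ be as in Lemma \ref{casimir}, and let $p$ be its degree. Then $P(\Omega)$ also kills $\widetilde M$. Since $\Omega$ commutes with $z$, we can expand $z^{-p}P(\Omega)\Phi v=0$ by repeated use of the formula above. For $v\in M_\mu$ the result is
\begin{equation}\label{recurrence}
\Phi E^pv+\sum_{i=1}^pz^{-i}\Phi v_i=0\quad\text{for some }v_1,\dots,v_p\in\sum_{j=-p}^pM_{\mu+j}.
\end{equation}

Let $M(k)$ be the finite dimensional space $\sum_{|\re\mu|\leq k}M_\mu$, and let $\Lambda_k=\cO\Phi M(k)$. Take $k\geq p$ large, and let $w\in M_\nu$ with $k<\pm\re\nu\leq k+1$. By Lemma \ref{casimir}, $w=L_{\pm1}^pv$ for some $v\in M_{\nu\mp p}$. Then
\[
E^pv-w\in\sum_{j=1}^{2p}M_{\nu\mp j}\subseteq M(k),
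\]
and the vectors $v_i$ in \eqref{recurrence} lie in $M(k+1)$. Hence $\Phi w\in\Lambda_k+z^{-1}\Lambda_{k+1}$. This shows that $\Lambda_{k+1}=\Lambda_k+z^{-1}\Lambda_{k+1}$, so $\Lambda_{k+1}=\Lambda_k$ by Nakayama's lemma. As this holds for all large $k$, we have $\cO\Phi M=\Lambda_k$ for some $k$.
\end{proof}

\begin{lemm}\label{quotient}
The space $N=\{v\in M\mid \sL v,\sG v\in z^{-1}\Lambda\}$ is a proper $\fb$ submodule of finite codimension in $M$.
\end{lemm}
\begin{proof}
By Lemma \ref{fg} and Nakayama's lemma, $\Lambda/z^{-1}\Lambda$ is finite dimensional and nonzero. It is spanned by the image of $X$. Hence $N$ has finite codimension and $N\neq M$. Also, $N$ is $\bZ_2$-graded, because $\sL$ and $\sG$ are homogeneous.

By \eqref{fields},
\begin{equation}\label{isotropy}
[x,\sL],\ [x,\sG]\in\bC\sL+\bC\sG\qquad(x\in\fb).
\end{equation}
So $\fb X\subseteq X$, and \eqref{fields} also gives $\fg X\subseteq X+zX$. Let $f\in\cO$, $u\in X$ and $x\in\fg_i$. Since $f(z-i)-f(z)\in z^{-2}\cO$, we get from \eqref{shift} that
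\[
x(fu)-f\cdot(xu)=\big(f(z-i)-f(z)\big)xu\in z^{-1}\Lambda.
\]
By linearity, $x(fu)-f\cdot(xu)\in z^{-1}\Lambda$ for every $x\in\fg$. Taking $x\in\fb$ and $f\in z^{-1}\cO$, we see that $\fb$ preserves $z^{-1}\Lambda$. By \eqref{isotropy}, it then preserves $N$.
\end{proof}

Next we find an eigenfunctional on $M/N$.

\begin{lemm}\label{eigen}
Let $V\neq0$ be a finite dimensional $\fb$ module. Then there are $b\in\bC$ and a nonzero homogeneous $\phi\in V^*$ such that $\phi\ell_m=bm\phi$ and $\phi g_r=0$ for all $m,r$.
\end{lemm}
\begin{proof}
Define linear maps $L,G:\bC[t]\to\fg$ by $L(t^i)=L_{i-1}$ and $G(t^i)=G_{i-\frac12}$. For $j\geq1$, the elements $e_j=L((t-1)^j)$ and $q_j=G((t-1)^j)$ lie in $\fb$. The element $e_1=L_0-L_{-1}$ satisfies $[e_1,L(f)]=L((t-1)f'-f)$ and $[e_1,G(f)]=G((t-1)f'-\frac12f)$. Thus
\begin{equation}\label{grading}
[e_1,e_j]=(j-1)e_j,\qquad[e_1,q_j]=(j-\tfrac12)q_j.
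\end{equation}
Since $\mathrm{ad}\,e_1$ has finitely many eigenvalues on $\End(V)$, almost all $e_j$ and $q_j$ act on $V$ by zero. So
\[
\ell(m)=me_1+\sum_{j\geq2}\binom{m+1}{j}e_j,\qquad g(r)=\sum_{j\geq1}\binom{r+\frac12}{j}q_j
\]
are polynomial functions with values in $\End(V)$, and $\ell(0)=g(-\frac12)=0$. By the binomial formula, $\ell_m=\ell(m)$ and $g_r=g(r)$ on $V$ for $m\geq-1$ and $r\geq-\frac12$.

For $\fg=\widehat{\fk}$, these equalities extend to the remaining indices. Indeed, fix $m$ and $r$. For all large $n$, the defining relations give on $V$
\begin{align*}
[\ell(n),\ell_m]&=(m-n)\ell(m+n)+n\ell(n)-m\ell_m,\\
[\ell(n),g_r]&=(r-\tfrac n2)g(r+n)+\tfrac{n+1}2g(n-\tfrac12)-rg_r.
\end{align*}
Both sides are polynomial in $n$, so we may put $n=0$. This gives $m\ell_m=m\ell(m)$ and $rg_r=rg(r)$, as required.

Now let $b$ be an eigenvalue of $e_1$ on $V$ with least real part, and choose a nonzero homogeneous $\phi\in V^*$ with $\phi e_1=b\phi$. If $[e_1,x]=cx$ with $c>0$, then $(\phi x)e_1=(b-c)\phi x$, so $\phi x=0$. By \eqref{grading}, $\phi e_j=0$ for $j\geq2$ and $\phi q_j=0$ for $j\geq1$. Hence $\phi\ell(m)=bm\phi$ and $\phi g(r)=0$.
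\end{proof}

\begin{theo}\label{embed}
Let $M$ be a simple cuspidal $\fg$ module that is not a highest weight module. Then $M$ or $\Pi(M)$ embeds in $\Gamma(\lambda,b)$ for some $\lambda,b\in\bC$.
\end{theo}
\begin{proof}
Apply Lemma \ref{eigen} to $M/N$, with $N$ as in Lemma \ref{quotient}. We obtain a nonzero homogeneous functional $\phi$ on $M$ such that
\[
\phi(L_mv)=(\mu+bm)\phi(v)\qquad(v\in M_\mu),
\]
and such that $\psi=\phi G_r$ does not depend on $r$. After a change of parity we may assume $\phi(M_{\bar1})=0$. Take $a$ as in \eqref{supp}, and define a nonzero even linear map $\theta:M\to\Gamma(a-b,b)$ on $v\in M_\mu$ by
\[
\theta(v)=\phi(v)\bx_\mu\quad(v\text{ even}),\qquad\theta(v)=-\psi(v)\by_\mu\quad(v\text{ odd}).
\]
For odd $v$ we have $\theta(G_rv)=\psi(v)\bx_{\mu+r}=G_r\theta(v)$. For even $v$ we have
\[
\theta(G_rv)=-\phi(G_r^2v)\by_{\mu+r}=\phi(L_{2r}v)\by_{\mu+r}=(\mu+2br)\phi(v)\by_{\mu+r}=G_r\theta(v).
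\]
The $G_r$ generate $\fg$, so $\theta$ is a homomorphism. It is injective because $M$ is simple.
\end{proof}

\section{Main results}
\label{main}

Two tasks remain: to deal with the modules that are not cuspidal, and to identify the simple modules we have found.

\begin{lemm}\label{reduction}
Let $M$ be a simple Harish-Chandra $\fg$ module.
\begin{enumerate}
\item If $M$ is not cuspidal, then it is a highest or a lowest weight module.
\item If $\fg=\fk^+$, then $M$ is cuspidal.
\end{enumerate}
\end{lemm}
\begin{proof}
Suppose $M$ is not cuspidal. The restricted dual $\bigoplus_\mu M_\mu^*$ is a simple Harish-Chandra module with the opposite weights and the same multiplicities. Passing to it if necessary, we may assume that $\dim M_\mu$ is unbounded as $\re\mu\to-\infty$. Then for $\nu=a$ or $\nu=a+\frac12$ there is $k\in\bN$ with
\[
\dim M_{\nu-k}>\dim M_\nu+\dim M_{\nu+\frac12}+\dim M_{\nu+1}.
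\]
So some nonzero $w\in M_{\nu-k}$ is killed by $L_k$, $G_{k+\frac12}$ and $L_{k+1}$. For $i,j\geq1$, the element $(\mathrm{ad}\,L_{k+1})^{j-1}(\mathrm{ad}\,L_k)^iL_{k+1}$ is a nonzero multiple of $L_{ik+j(k+1)}$. Hence, for all large $n$, the vector $w$ is killed by $L_n$ and by $[L_n,G_{k+\frac12}]$, which is a nonzero multiple of $G_{n+k+\frac12}$. By Lemma \ref{smooth}, $M$ is a highest weight module. This proves the first statement.

If $\fg=\fk^+$, the PBW theorem shows that a module with highest weight vector $v$ is spanned by the vectors $G_{-\frac12}^jv$, $j\in\bZ_+$. It is therefore cuspidal, contrary to our assumption. This proves the second statement.
\end{proof}

\begin{prop}\label{irr}
\begin{enumerate}
\item Over $\widehat{\fk}$, the module $\Gamma'(\lambda,b)$ is simple, and any nontrivial simple submodule of $\Gamma(\lambda,b)$ equals $\Gamma'(\lambda,b)$.
\item Over $\fk^+$, the module $\Gamma(\lambda,b)$ is simple for $\lambda\notin\bZ$. Every nontrivial submodule of $\Gamma(0,b)$ contains $\Gamma^+(0,b)$, which is simple exactly when $b\neq0$.
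\item Up to parity, the nontrivial simple highest weight $\fk^+$ modules are the $\Gamma^-(0,b)$ with $b\neq\frac12$.
\end{enumerate}
\end{prop}
\begin{proof}
Submodules of $\Gamma(\lambda,b)$ are spanned by basis vectors. By \eqref{gamma}, the only nonzero trivial submodule, over either algebra, is $\bC\bx_0$ in the case $\lambda\in\bZ$, $b=0$. A nontrivial submodule $S$ contains some $\by_\mu$, because the odd elements generate $\fg$.
\begin{enumerate}
\item Applying the $G_r$, we see that $S$ contains all the even basis vectors. So it contains $G_r\bx_{\nu-r}=(\nu+(2b-1)r)\by_\nu$ for all $r$ and $\nu$. Thus $S$ contains every basis vector, except possibly $\by_0$ when $\lambda\in\bZ$ and $b=\frac12$. Both claims follow.
\item In the same way, $S$ contains $t^k$ for all large $k$. The claims now follow from
\begin{equation}\label{down}
G_{-\frac12}t^k=(\lambda+k)t^{k-1}\xi,\qquad G_{-\frac12}t^k\xi=-t^k.
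\end{equation}
\item By \eqref{down}, $\Gamma^-(0,b)$ is freely generated over $\bC[G_{-\frac12}]$ by its top vector $t^{-1}\xi$. So it is the Verma module of highest weight $b-\frac12$. For $b\neq\frac12$ it is simple: a nonzero submodule contains some $t^{-k}$ with $k\geq1$, and $G_{k-\frac12}t^{-k}=k(2b-1)t^{-1}\xi$. For $b=\frac12$ the highest weight is $0$, so the unique simple quotient is trivial.\qedhere
\end{enumerate}
\end{proof}

We arrive at the main theorem of \cite{CL}, whose first part is due to Su \cite{S2}. In the second part we list the trivial module explicitly, and omit the two modules $\Gamma^+(0,0)$ and $\Gamma^-(0,\frac12)$, which are not simple.

\begin{theo}\label{classification}
\begin{enumerate}
\item Let $M$ be a simple Harish-Chandra $\widehat{\fk}$ module. Then $M$ is a highest weight module, a lowest weight module, or isomorphic to $\Gamma'(\lambda,b)$ or $\Pi(\Gamma'(\lambda,b))$ for some $\lambda,b\in\bC$.
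\item Up to isomorphism and parity, the simple Harish-Chandra $\fk^+$ modules are the one dimensional trivial module and the modules
\[
\Gamma(\lambda,b)\ \ (\lambda\notin\bZ,\ b\in\bC),\qquad\Gamma^+(0,b)\ \ (b\neq0),\qquad\Gamma^-(0,b)\ \ (b\neq\tfrac12).
\]
\end{enumerate}
\end{theo}
\begin{proof}
\begin{enumerate}
\item Suppose $M$ is neither a highest nor a lowest weight module. Then $M$ is nontrivial, and it is cuspidal by Lemma \ref{reduction}. By Theorem \ref{embed}, $M$ or $\Pi(M)$ embeds in some $\Gamma(\lambda,b)$. The image is $\Gamma'(\lambda,b)$ by Proposition \ref{irr}(1).
\item The listed modules are simple by Proposition \ref{irr}, and part (3) of that proposition accounts for the highest weight modules. Any other simple Harish-Chandra module is nontrivial, and it is cuspidal by Lemma \ref{reduction}. By Theorem \ref{embed} it embeds, up to parity, in some $\Gamma(\lambda,b)$, where we may take $\lambda\notin\bZ$ or $\lambda=0$. By Proposition \ref{irr}(2), the image is $\Gamma(\lambda,b)$ in the first case, and $\Gamma^+(0,b)$ with $b\neq0$ in the second.\qedhere
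\end{enumerate}
\end{proof}

\begin{rema}\label{vir}
The proofs of Lemmas \ref{smooth}, \ref{casimir}, \ref{fg}--\ref{eigen} and \ref{reduction}(1) remain valid when all odd elements are deleted. The map $v\mapsto\phi(v)\bx_\mu$ $(v\in M_\mu)$ then commutes with the $L_m$. So a simple Harish-Chandra module over the Virasoro algebra or over $W^+$ has a highest weight, has a lowest weight, or embeds in a module of tensor densities $\Gamma(\lambda,b)_{\bar0}$. This recovers the theorem of Mathieu \cite{Ma}.
\end{rema}

\end{document}
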